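# Short Proofs of Mean-Field Approximation and Learning under Approximate Symmetry

Claude

*Autonomous unpublished manuscript*

## Abstract

Yardim and He showed that a mean-field game (MFG) approximates any nearly symmetric $N$-player dynamic game. Under monotonicity, they also showed that policy mirror descent with TD learning finds an approximate Nash equilibrium from $N$-player trajectories. We give short, self-contained proofs of both theorems, with the same hypotheses and the same algorithm. The approximation theorem follows from one recursion and one telescoping sum. For the learning theorem, we bound regret and pass directly to exploitability, using monotonicity and the AM–GM inequality on trajectory laws. No regularized equilibrium or distribution mismatch coefficient is needed. The argument also reaches the original guarantee in $\widetilde{\mathcal O}(\varepsilon^{-2})$ epochs instead of $\widetilde{\mathcal O}(\varepsilon^{-4})$.

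## 1 Introduction

Mean-field games [1, 2] replace a large population of identical agents by a single agent facing a distribution. Yardim and He [3] extended this reduction to agents whose dynamics and rewards are symmetric only up to errors $\alpha$ and $\beta$. Their paper has two principal results. The approximation theorem [3, Theorem 1] bounds the $N$-player exploitability of a mean-field equilibrium. The learning theorem [3, Theorem 3] builds on it to give an end-to-end guarantee for their algorithm Symm-PMD.

The original learning proof tracks the distance from the iterates to a regularized equilibrium. This requires the existence of that equilibrium, a separate second-moment analysis of the population, and a transfer of TD errors to the equilibrium distribution. We replace this route by a regret bound and an elementary averaging lemma. Beyond textbook inequalities, the only result we quote is Hoeffding's lemma.

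### 1.1 Related Work

Table 1 compares the two arguments.

| Task | Yardim and He [3] | This work |
|---|---|---|
| Population error | Four-term decomposition, once in $L^1$ and again in $L^2$ | One recursion for the opponents |
| Payoff error | Induction on marginal laws, then comparison of rewards | One telescoping sum |
| TD learning | Noise and bias propagated together | Noise by one induction, bias as a one-step residual |
| Convergence | KL distance to a regularized equilibrium, mismatch coefficients, Pinsker's inequality | Regret and AM–GM |

*Table 1: Ingredients of the proofs.*

**Mean-field approximation.** Saldi, Başar and Raginsky [4] proved asymptotic approximation in discrete time. Yardim, Goldman and He [5] gave the explicit bound under exact symmetry. The idea of propagating errors through the Lipschitz population update, which we keep, is taken from [3, 5]. Cont and Hu [6] bound the average exploitability of heterogeneous games through an intermediate game. The approximation proofs in [7, 8] assume that the agents' dynamics are decoupled.

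**Learning in monotone MFG.** The analysis in [3] adapts that of Zhang et al. [9]. Last-iterate results for mirror descent in the mean-field model appear in [10, 11]. The variational inequality viewpoint is used in [7, 12] to design other algorithms, which act on occupation measures. Muller et al. [13] show that online mirror descent has vanishing regret in MFGs.

**Other related work.** Our tools are classical. Telescoping a value function underlies the simulation and performance difference lemmas [14, 15]. Running exponential weights at every state to control regret is due to Even-Dar, Kakade and Mansour [16]. Testing a monotone inequality at a nearby point is Minty's trick [17]. The proof of Lemma 2 uses the usual Donsker–Varadhan change-of-measure argument.

### 1.2 Our Contributions

1. We prove the approximation theorem in two short steps (Theorem 1).
2. We show that small regularized regret makes the statewise average of the policies an approximate equilibrium (Lemma 3). This is the main new step.
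3. We deduce the learning theorem (Theorem 2), with fewer epochs and a leading constant independent of the regularization and of visitation probabilities. The auxiliary TD theorem [3, Theorem 2] is neither used nor reproved.

## 2 Main Results

*Notation.* The state and action sets $\mathcal S,\mathcal A$ are finite, $\mathcal X=\mathcal S\times\mathcal A$, and $x=(s,a)$. We write $\|\cdot\|$ for the $\ell_1$ norm, $\mathcal H$ for entropy, and $\sigma(\mathbf y)$ for the empirical distribution of a tuple $\mathbf y$. A policy $\pi\in\Pi$ consists of distributions $\pi_h(\cdot|s)\in\Delta_{\mathcal A}$ for $0\le h<H$. For $\rho\in\Delta_{\mathcal S}$, put $(\rho\cdot\pi_h)(s,a)=\rho(s)\pi_h(a|s)$. Throughout, $n=N-1\ge1$.

### 2.1 Dynamic Games, Mean-Field Games and $\alpha,\beta$-Symmetry

**Definition 1 (Dynamic game).** The $N$ players start in independent states with law $\rho_0$. Let $\mathbf x_h=(x_h^1,\dots,x_h^N)$ list their state-action pairs at time $h$. Player $i$ draws $a_h^i\sim\pi_h^i(\cdot|s_h^i)$, earns $R^i(\mathbf x_h)\in[0,1]$, and moves to $s_{h+1}^i\sim P^i(\mathbf x_h)$. Draws are conditionally independent across players. The expected total reward of player $i$ is $J^i(\boldsymbol\pi)$, and its exploitability is
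$$\mathcal E^i(\boldsymbol\pi)=\max_{\pi'\in\Pi}J^i(\pi',\boldsymbol\pi^{-i})-J^i(\boldsymbol\pi).$$
The profile $\boldsymbol\pi$ is an $\epsilon$-Nash equilibrium ($\epsilon$-NE) if $\max_i\mathcal E^i(\boldsymbol\pi)\le\epsilon$.

**Definition 2 (MFG).** An MFG has transitions $P(x,\mu)\in\Delta_{\mathcal S}$ and rewards $R(x,\mu)\in[0,1]$. They are Lipschitz in $\mu\in\Delta_{\mathcal X}$ with constants $K\ge0$ and $L_R>0$, respectively. The flow $\Lambda(\pi)=(\mu_h)_h$ is given by
$$\mu_0=\rho_0\cdot\pi_0,\qquad \mu_{h+1}=\Gamma(\mu_h,\pi_{h+1}):=\Big(\sum_x\mu_h(x)P(x,\mu_h)\Big)\cdot\pi_{h+1}.$$
Let $V(\boldsymbol\mu,\pi')$ be the value of $\pi'$, started from $\rho_0$, under transitions $P(\cdot,\mu_h)$ and rewards $R(\cdot,\mu_h)$. Put
$$\mathcal E(\pi)=\max_{\pi'\in\Pi}V(\Lambda(\pi),\pi')-V(\Lambda(\pi),\pi).$$
An MFG-NE is a policy with $\mathcal E(\pi)=0$.

**Definition 3 ($\alpha,\beta$-symmetry).** The game is $\alpha,\beta$-symmetric with respect to $(P,R)$ if, for all $i$ and $\mathbf x$,
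$$\|P^i(\mathbf x)-P(x^i,\sigma(\mathbf x^{-i}))\|\le\alpha,\qquad |R^i(\mathbf x)-R(x^i,\sigma(\mathbf x^{-i}))|\le\beta.$$

We assume this condition throughout. In [3], $(P,R)$ is the *induced MFG*, built by symmetrization and Lipschitz extension. Our proofs apply to every Lipschitz pair satisfying Definition 3, and so to that one.

### 2.2 Approximation of NE

**Theorem 1.** *Suppose $\Gamma$ is $L$-Lipschitz in $\mu$, and let $G_H=\sum_{k<H}L^k$. For every policy $\pi$,*
$$\max_i\mathcal E^i(\pi,\dots,\pi)\le\mathcal E(\pi)+2H\beta+H^2\alpha+(2HL_R+H^2K)\,G_H\Big(\sqrt{\tfrac{|\mathcal X|}{n}}+\alpha+\tfrac{2K}{n}\Big).$$
*In particular, an MFG-NE played by all agents is an $\epsilon$-NE with*
$$\epsilon=\mathcal O\Big(\frac{H^2G_H}{\sqrt N}+\alpha H^2G_H+\beta H\Big).$$

Since $G_H=(1-L^H)/(1-L)$, read as $H$ when $L=1$, this is [3, Theorem 1]. As there, the implied constant depends only on $|\mathcal X|$, $K$ and $L_R$. The proof is in Appendix B.

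### 2.3 Policy Evaluation

From now on, $P(x,\mu)=P(x)$ does not depend on $\mu$, and $\tau\in(0,1/2)$. Put
$$B=H(1+\log|\mathcal A|),\qquad b=\alpha+\beta+n^{-1/2}.$$
The letter $C$ denotes constants that depend only on $H,|\mathcal S|,|\mathcal A|$ and $L_R$.

Let all players use $\pi$, and write $x_h=(s_h,a_h)$ for the pair of player 1. Call $(h,x)$ *visited* if $\mathbb P[x_h=x]>0$. Let $\delta(\pi)$ be the smallest of these positive probabilities.

**Algorithm 1 (TD learning [3]).** Start from $\widehat Q=0$, with $\widehat Q_H=0$ throughout. For $m=0,\dots,M-1$, sample a fresh episode and put $\eta_m=2/(2+\delta(\pi)m)$. Then update, simultaneously for all $h<H$,
$$\widehat Q_h(x_h)\leftarrow(1-\eta_m)\widehat Q_h(x_h)+\eta_m\big[R^1(\mathbf x_h)+\tau\mathcal H(\pi_h(\cdot|s_h))+\widehat Q_{h+1}(x_{h+1})\big].$$

We compare the output with the algorithm's own fixed point. Set $Q_H=0$ and
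$$Q_h(x)=\mathbb E\big[R^1(\mathbf x_h)+\tau\mathcal H(\pi_h(\cdot|s))+Q_{h+1}(x_{h+1})\,\big|\,x_h=x\big]$$
at visited pairs, with $Q_h(x)=0$ elsewhere. Both $Q_h$ and $\widehat Q_h$ take values in $[0,(H-h)B/H]$.

**Lemma 1 (TD noise).** $\ \mathbb E\|\widehat Q-Q\|_\infty\le C/\sqrt{\delta(\pi)M}$.

We measure the bias of $Q$ by its Bellman residual in the MFG. With $(\mu_h)_h=\Lambda(\pi)$ and $v_h(s)=\sum_a\pi_h(a|s)Q_h(s,a)$, this is
$$d_h(x)=Q_h(x)-R(x,\mu_h)-\tau\mathcal H(\pi_h(\cdot|s))-\langle P(x),v_{h+1}\rangle\in[-B,B].\tag{1}$$

In the MFG, a trajectory $\omega=(x_0,\dots,x_{H-1})$ has probability
$$p_\pi(\omega)=w(\omega)\prod_h\pi_h(a_h|s_h),\qquad w(\omega)=\rho_0(s_0)\prod_{h<H-1}P(s_{h+1}|x_h).$$
Let $\mathcal P$ be the convex hull of the laws $p_\pi$. For a policy with positive entries, put $\ell_\pi(\omega)=\sum_h\log\pi_h(a_h|s_h)$. Since $-\langle\ell_\pi,p_\pi\rangle$ is a sum of $H$ expected entropies,
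$$\ell_\pi\le0,\qquad -\langle\ell_\pi,p_\pi\rangle\le B.\tag{2}$$
We regard $d_h$ as the function $\omega\mapsto d_h(x_h)$.

**Lemma 2 (TD bias).** *Suppose all entries of $\pi$ are at least $e^{-2B/\tau}$, and $\kappa:=HL_R/\sqrt n\le\tau$. Then, for all $p\in\mathcal P$,*
$$\Big\langle\sum_h|d_h|+\kappa\ell_\pi,\ p\Big\rangle\le Cb.$$

Both lemmas are proved in Appendix C.

### 2.4 Learning NE

**Definition 4 (Monotone MFG).** The MFG is monotone if $P$ does not depend on $\mu$ and $\langle R(\cdot,\mu)-R(\cdot,\mu'),\mu-\mu'\rangle\le0$ for all $\mu,\mu'$.

The strict inequality assumed in [3] is not needed.

**Algorithm 2 (Symm-PMD [3]).** Start from the uniform policy $\pi^0$. At epoch $t=0,\dots,T-1$, run Algorithm 1 on $\pi^t$ to obtain $\widehat Q^t$. With $\xi_t=1/\sqrt{t+1}$, set
$$\widehat\pi^{t+1}_h(a|s)\propto\pi^t_h(a|s)^{1-\tau\xi_t}e^{\xi_t\widehat Q^t_h(s,a)},\qquad \pi^{t+1}=\tfrac{t}{t+1}\widehat\pi^{t+1}+\tfrac1{t+1}\mathrm{Unif}.$$
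Return $\bar\pi=\operatorname{avg}_t\pi^t$, where $\operatorname{avg}_t=\frac1{T+1}\sum_{t=0}^T$.

This is the closed form of the mirror step in [3]. The entropy term subtracted from $\widehat Q^t$ there does not depend on $a$, so it cancels in the normalization.

**Theorem 2.** *Suppose the MFG is monotone, $\tau\in(0,1/2)$ and $T,M\ge1$. Let $\delta>0$ be a deterministic lower bound for $\delta(\pi^0),\dots,\delta(\pi^T)$. Then*
$$\mathbb E\max_i\mathcal E^i(\bar\pi,\dots,\bar\pi)\le C\tau+\frac C\tau\Big(\alpha+\beta+\frac1{\sqrt N}+\frac{\log(T+1)}{\sqrt T}+\frac1{\sqrt{\delta M}}\Big).$$
*Such a $\delta$ exists that depends only on the game and $\tau$.*

Thus $M\ge\delta^{-1}\varepsilon^{-2}$ and $T\ge\widetilde{\mathcal O}(\varepsilon^{-2})$ give expected exploitability
$$\mathcal O\big(\tau^{-1}(\varepsilon+\alpha+\beta+N^{-1/2})+\tau\big).$$
This is the conclusion of [3, Theorem 3], which asks for $T\ge\widetilde{\mathcal O}(\varepsilon^{-4})$. The constants in [3] also depend on $\delta$: the TD analysis in its Appendix C.1 carries powers of $1/\delta$. Here $\delta$ enters only the choice of $M$.

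The proof rests on a deterministic lemma. For $p\in\mathcal P$ with time marginals $p^{(h)}$, define $F(p)(\omega)=\sum_hR(x_h,p^{(h)})$. The marginals of $p_\pi$ form $\Lambda(\pi)$, so $V(\Lambda(\pi),\pi')=\langle F(p_\pi),p_{\pi'}\rangle$. Summing the assumptions on $R$ over $h$ gives
$$0\le F\le H,\qquad\|F(p)-F(p')\|_\infty\le HL_R\|p-p'\|,\qquad\langle F(p)-F(p'),p-p'\rangle\le0.\tag{3}$$

**Lemma 3 (Regret bounds exploitability).** *In a monotone MFG, let $\pi^0,\dots,\pi^T$ be any policies with positive entries. Write $p_t=p_{\pi^t}$ and $\ell_t=\ell_{\pi^t}$. Suppose that $\theta\in(0,1/2]$, $\gamma\ge0$ and*
$$\operatorname{avg}_t\langle F(p_t)-\theta\ell_t,\ p-p_t\rangle\le\gamma\qquad\text{for all }p\in\mathcal P.\tag{4}$$
*Then $\bar\pi=\operatorname{avg}_t\pi^t$ satisfies $\mathcal E(\bar\pi)\le C(\gamma/\theta+\theta)$.*

Appendix D proves the lemma and verifies (4) for Symm-PMD.

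## 3 Discussion and Conclusion

Both principal theorems of [3] follow from elementary estimates. For fixed $\tau$ and $\delta$, the learning guarantee needs $\widetilde{\mathcal O}(\varepsilon^{-4})$ trajectories rather than $\widetilde{\mathcal O}(\varepsilon^{-6})$. Two limitations of the original result remain: $\delta$ can be very small, and the constant in the TD bound is exponential in $H$. Lemma 3 makes no reference to the update rule, so it applies to any method with small regularized regret.

## A Preliminaries

If $f$ takes values in an interval of length $c$, then $|\langle f,p-p'\rangle|\le\frac c2\|p-p'\|$ for probability vectors $p,p'$. Hoeffding's lemma [18] states that a centered random variable $Y$ with values in an interval of length $c$ satisfies $\mathbb Ee^Y\le e^{c^2/8}$.

Let $\nu$ be the empirical distribution of $n$ independent $\mathcal X$-valued variables, not necessarily identically distributed. Then $W=\|\nu-\mathbb E\nu\|$ satisfies
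$$\mathbb EW\le\sqrt{|\mathcal X|/n},\qquad\mathbb Ee^{\sqrt nW}\le2^{|\mathcal X|}\sqrt e.\tag{5}$$
The first bound follows from $\operatorname{Var}\nu(x)\le\mathbb E\nu(x)/n$ and Cauchy–Schwarz. For the second, write $W=\max_{f\in\{\pm1\}^{\mathcal X}}\langle f,\nu-\mathbb E\nu\rangle$ and bound the largest exponential by the sum over $f$. Then apply Hoeffding's lemma to each of the $n$ independent summands, with $c=2/\sqrt n$.

## B Proof of Theorem 1

Let player $i$ use any policy $\pi'$ while the others use $\pi$. Let $\boldsymbol\mu=\Lambda(\pi)$, and let $\mathcal F_h$ be generated by $\mathbf x_0,\dots,\mathbf x_h$, with $\mathcal F_{-1}$ trivial. We track only the opponents of $i$:
$$\nu_h=\sigma(\mathbf x_h^{-i}),\qquad Z_h=\|\nu_h-\mu_h\|,\qquad W_h=\|\nu_h-\mathbb E[\nu_h|\mathcal F_{h-1}]\|.$$

**Step 1: The opponents.** For $j\ne i$, the distribution $\sigma(\mathbf x_h^{-j})$ differs from $\nu_h$ by the exchange of one point. Hence $\|P^j(\mathbf x_h)-P(x_h^j,\nu_h)\|\le\alpha+2K/n$. Averaging over $j\ne i$ and attaching the common policy $\pi_{h+1}$ gives
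$$\big\|\mathbb E[\nu_{h+1}|\mathcal F_h]-\Gamma(\nu_h,\pi_{h+1})\big\|\le\alpha+2K/n.$$
Therefore
$$Z_0=W_0,\qquad Z_{h+1}\le LZ_h+W_{h+1}+\alpha+2K/n.\tag{6}$$
Applying the first bound of (5) conditionally, we get $\mathbb EZ_h\le G_H\big(\sqrt{|\mathcal X|/n}+\alpha+2K/n\big)$ for $h<H$.

**Step 2: The payoff.** For $u:\mathcal S\to[0,c]$, define
$$\Delta_h(u)=R^i(\mathbf x_h)-R(x_h^i,\mu_h)+\langle P^i(\mathbf x_h)-P(x_h^i,\mu_h),u\rangle.$$
Definition 3 and the Lipschitz bounds give
$$|\Delta_h(u)|\le\beta+L_RZ_h+\tfrac c2(\alpha+KZ_h).\tag{7}$$
Let $u_h:\mathcal S\to[0,H]$ be the value function of $\pi'$ against $\boldsymbol\mu$, with $u_H=0$. Its Bellman equation gives $\mathbb Eu_h(s_h^i)=\mathbb E[R(x_h^i,\mu_h)+\langle P(x_h^i,\mu_h),u_{h+1}\rangle]$. Telescoping along the trajectory of player $i$,
$$J^i(\pi',\boldsymbol\pi^{-i})-V(\boldsymbol\mu,\pi')=\sum_{h<H}\mathbb E\big[R^i(\mathbf x_h)+u_{h+1}(s_{h+1}^i)-u_h(s_h^i)\big]=\sum_{h<H}\mathbb E\Delta_h(u_{h+1}).$$
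By (7), this is at most $H\beta+\frac12H^2\alpha+(HL_R+\frac12H^2K)\max_h\mathbb EZ_h$ in absolute value. Apply this bound to a best response $\pi'$ and to $\pi'=\pi$, and insert Step 1. ∎

## C Proofs on TD Learning

### C.1 Proof of Lemma 1

Let $e^m=\widehat Q-Q$ after $m$ episodes. Put $c_H=0$ and $c_h=2(c_{h+1}+B^2)$. We show by induction on $m$ that
$$\mathbb E[e_h^m(x)^2]\le c_h\eta_m\quad\text{for all }h,x.$$
This holds for $m=0$, since $\eta_0=1$. The error is always zero for $h=H$ and at unvisited pairs.

Fix a visited pair, with probability $r\ge\delta(\pi)$. Write $e=e_h^m(x)$ and $\eta=\eta_m$. If $x_h=x$ in the next episode, then $e$ changes by $\eta Y$ with $|Y|\le B$. Given this event and the earlier episodes, $Y$ has mean $\bar e-e$, where $\bar e$ is a convex combination of the entries of $e_{h+1}^m$ with deterministic weights. Since $2e(\bar e-e)\le\bar e^2-e^2$,
$$\mathbb E[e_h^{m+1}(x)^2]\le(1-\eta r)\,\mathbb Ee^2+\eta r\,(\mathbb E\bar e^2+\eta B^2)\le c_h\eta\Big(1-\frac{\eta r}2\Big)\le\frac{c_h\eta}{1+\eta\delta(\pi)/2}=c_h\eta_{m+1}.$$
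This closes the induction. Sum over $(h,x)$ at $m=M$, take square roots, and use $\eta_M\le2/(\delta(\pi)M)$. ∎

### C.2 Proof of Lemma 2

Use Appendix B with $i=1$, all players following $\pi$, $K=0$ and $L=1$. By (6), $Z_h\le H\alpha+W$, where $W=\sum_{k<H}W_k$. Successive conditioning in (5) gives $\mathbb Ee^{\sqrt nW}\le C$.

At a visited pair, $d_h(x)=\mathbb E[\Delta_h(v_{h+1})\mid x_h=x]$. Hence (7) gives
$$|d_h(x)|\le C(\alpha+\beta)+L_R\,\mathbb E[W\mid x_h=x].$$
Put $\lambda=\sqrt n/L_R=H/\kappa$. Conditional Jensen and $\lambda b\ge1/L_R$ yield $\mathbb Ee^{\lambda|d_h(x_h)|}\le e^{C\lambda b}$.

Now let $\mathbb E'$ refer to the $N$-player game in which player 1 alone switches to a policy $\pi'$. The likelihood ratio is $\prod_k\pi'_k(a_k|s_k)/\pi_k(a_k|s_k)\le e^{-\ell_\pi}$. Therefore
$$\mathbb E'e^{\lambda|d_h|+\ell_\pi}\le\mathbb Ee^{\lambda|d_h|}\le e^{C\lambda b}.$$
Apply Jensen's inequality, divide by $\lambda$, and sum over $h$. This gives $\mathbb E'\varphi\le Cb$ for $\varphi=\sum_h|d_h|+\kappa\ell_\pi$.

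Given its own past, player 1 moves according to a law within $\alpha$ of $P(x_h)$. By induction on $h$, its trajectory law under $\mathbb E'$ is within $H\alpha$ of $p_{\pi'}$. The hypotheses give $|\varphi|\le3HB$ on all trajectories, so $\langle\varphi,p_{\pi'}\rangle\le Cb$. Linearity extends this to $\mathcal P$. ∎

## D Proofs on Monotonicity and Learning NE

### D.1 Proof of Lemma 3

Put $\bar p=\operatorname{avg}_tp_t$ and $D=\operatorname{avg}_t\mathrm{KL}(\bar p\,\|\,p_t)$. The laws $p_t=we^{\ell_t}$ share the support $\{w>0\}$, on which we work.

**Step 1: Averaging policies and averaging laws.** Let $q=w\exp(\operatorname{avg}_t\ell_t)$ be the geometric mean of the $p_t$. The AM–GM inequality gives $q\le\bar p$. Applied separately to each factor $\pi_h^t(a_h|s_h)$, it also gives $q\le p_{\bar\pi}$. Since $z\ge1+\log z$,
$$\sum_\omega q(\omega)=\langle q/\bar p,\bar p\rangle\ge1+\langle\log(q/\bar p),\bar p\rangle=1-D.$$
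Both probability laws are thus within $D$ of $q$, so
$$\|p_{\bar\pi}-\bar p\|\le2D.\tag{8}$$

**Step 2: Testing the regret bound.** Fix $p'\in\mathcal P$ and take $p=(1-\theta)\bar p+\theta p'$ in (4). Monotonicity gives
$$\operatorname{avg}_t\langle F(p_t),p-p_t\rangle\ge\langle F(p),p-\bar p\rangle=\theta\langle F(p),p'-\bar p\rangle.$$
The function $\ell_t-\log(p_t/\bar p)$ does not depend on $t$. Hence
$$\operatorname{avg}_t\langle\ell_t,p_t-\bar p\rangle=\operatorname{avg}_t\big[\mathrm{KL}(p_t\|\bar p)+\mathrm{KL}(\bar p\|p_t)\big]\ge D.$$
Also $\langle\ell_t,p_t-p'\rangle\ge-B$ by (2). Inserting these three bounds into (4) and dividing by $\theta$, we get
$$\langle F(p),p'-\bar p\rangle+(1-\theta)D\le\zeta:=\gamma/\theta+\theta B.\tag{9}$$

The choice $p'=\bar p$ gives $D\le2\zeta$, so $\|p_{\bar\pi}-\bar p\|\le4\zeta$ by (8). For arbitrary $p'$, we then have $\|p_{\bar\pi}-p\|\le4\zeta+2\theta$. By (3) and (9),
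$$\langle F(p_{\bar\pi}),p'-p_{\bar\pi}\rangle\le\langle F(p),p'-\bar p\rangle+2HL_R\|p_{\bar\pi}-p\|+H\|p_{\bar\pi}-\bar p\|\le C(\zeta+\theta).$$
The maximum of the left side over $p'$ is $\mathcal E(\bar\pi)$. ∎

### D.2 Proof of Theorem 2

For the analysis, run one extra epoch $t=T$. This does not change the output.

**Step 1: Regret at a single state.** Fix $(h,s)$ and omit it from the notation. We claim that $\pi^t(a)\le e^{B/\tau}\pi^t(a')$ for all $a,a'$. This holds for $t=0$. The exponential update preserves it, because $(1-\tau\xi_t)B/\tau+\xi_tB=B/\tau$. Mixing with the uniform distribution preserves it too. Hence
$$\pi^t(a)\ge e^{-B/\tau}/|\mathcal A|\ge e^{-2B/\tau}.$$
Policies with this lower bound form a compact set and have the same visited pairs. On that set $\delta(\cdot)$ is continuous and positive, so the required $\delta$ exists.

Put $g_t=\widehat Q^t-\tau\log\pi^t\in[0,3B]$ and $\widehat A^t(a)=g_t(a)-\langle g_t,\pi^t\rangle$. Then $\widehat\pi^{t+1}\propto\pi^te^{\xi_t\widehat A^t}$, and Hoeffding's lemma bounds the normalizing sum by $e^{C\xi_t^2}$. For $t\ge1$ we also have $\pi^{t+1}\ge e^{-1/t}\widehat\pi^{t+1}$ and $1/t\le2\xi_t^2$. Writing $y_t=-\log\pi^t(a)$, we obtain
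$$\widehat A^t(a)\le(y_t-y_{t+1})/\xi_t+C\xi_t\qquad(t\ge1).$$
Uniform mixing ensures $0\le y_t\le\log(t|\mathcal A|)$. Since $1/\xi_t$ increases, summation by parts gives $\sum_{t=1}^T(y_t-y_{t+1})/\xi_t\le\log(T|\mathcal A|)/\xi_T$. The term $\widehat A^0(a)$ is at most $3B$. Thus
$$\operatorname{avg}_t\widehat A_h^t(s,a)\le C\log(T+1)/\sqrt T\qquad\text{for all }h,s,a.\tag{10}$$

**Step 2: Regret over trajectories.** We may assume $\kappa\le\tau/2$. Otherwise $1/(\tau\sqrt N)\ge1/C$, and the theorem holds because exploitability is at most $H$.

Let $Q^t,v^t,d^t$ be the quantities of Section 2.3 for $\pi^t$, and let $(\mu_h^t)_h=\Lambda(\pi^t)$. Define $A_h^t$ like $\widehat A_h^t$, with $Q^t$ in place of $\widehat Q^t$. Then $|A_h^t-\widehat A_h^t|\le2\|\widehat Q^t-Q^t\|_\infty$. By (1),
$$A_h^t(x)=R(x,\mu_h^t)-\tau\log\pi_h^t(a|s)+d_h^t(x)+\langle P(x),v_{h+1}^t\rangle-v_h^t(s).$$
Sum over $h$ and integrate against any $p\in\mathcal P$. The last two terms telescope to $-\langle\rho_0,v_0^t\rangle$, which does not depend on $p$. Each $A_h^t$ has mean zero under $p_t$. Subtracting the case $p=p_t$ therefore gives
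$$\langle F(p_t)-\tau\ell_t,p-p_t\rangle=\Big\langle\sum_hA_h^t,p\Big\rangle-\Big\langle\sum_hd_h^t,p-p_t\Big\rangle.$$
By Lemma 2, applied to $p$ and to $p_t$, and then by (2),
$$-\Big\langle\sum_hd_h^t,p-p_t\Big\rangle\le Cb-\kappa\langle\ell_t,p+p_t\rangle\le Cb+2\kappa B-\kappa\langle\ell_t,p-p_t\rangle.$$
Move the last term to the left side, average over $t$, and use (10) and $\kappa\le Cb$. On every run of the algorithm, (4) then holds with
$$\theta=\tau-\kappa\in[\tau/2,\tau],\qquad\gamma=C\Big(b+\frac{\log(T+1)}{\sqrt T}+\operatorname{avg}_t\|\widehat Q^t-Q^t\|_\infty\Big).$$

**Step 3: Exploitability.** Lemma 3 and Theorem 1, with $K=0$ and $L=1$, give
$$\max_i\mathcal E^i(\bar\pi,\dots,\bar\pi)\le\mathcal E(\bar\pi)+Cb\le C(\gamma/\tau+\tau).$$
Take expectations, apply Lemma 1 conditionally on each $\pi^t$, and use $n\ge N/2$. ∎
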